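\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lone}{\ell^1(G,A;\alpha)}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Cstar}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A virtual diagonal for crossed products]{An explicit virtual diagonal for crossed product Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Jeu, El Harti, and Pinto that $\lone$ is amenable when a discrete amenable group~$G$ acts on a strongly amenable \Cstar-algebra~$A$. One formula turns a virtual diagonal for~$A$ and an invariant mean on~$G$ into a virtual diagonal for $\lone$. It works for isometric actions on all amenable Banach algebras, with or without identity. We also show that, for $A\neq0$, the amenability of $\lone$ forces that of both~$A$ and~$G$.
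\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Rosenberg \cite{Ros} showed that the \Cstar-crossed product of an amenable \Cstar-algebra~$A$ by a discrete amenable group~$G$ is amenable. One can ask the same of the convolution algebra $\lone$ from which that crossed product is built. De Jeu, El Harti, and Pinto proved that $\lone$ is amenable for commutative and for finite dimensional~$A$ in \cite{JEP1}, and for every strongly amenable~$A$, unital or not, in \cite[Theorem~4.3]{JEP2}. The purpose of this note is to simplify the proof of the latter theorem.

Two routes to it are available in the literature. The one in \cite{JEP2} first reduces to unital~$A$. Paterson's characterisation of strong amenability \cite{Pat} then supplies an invariant functional on a space of functions on the unitary group~$U$ of~$A$. From this an invariant functional for $U\rtimes_\alpha G$ is constructed, and derivations are averaged over that group. Degenerate modules are treated separately.

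The second route is older and shorter. Phillips \cite[Proposition~5.1]{Phi}, adapting the argument for \Cstar-algebras, proved that $\lone$ is amenable for every isometric action of a discrete amenable group on a unital amenable Banach algebra. The method goes back to \cite{Ros} and runs as follows. One reduces to unital modules, and corrects a derivation~$D$ by an inner one so that it vanishes on~$A$. Next one shows that the cocycle $g\mapsto D\delta_g\cdot\delta_g^{-1}$ has $A$-central values. Averaging it gives a second correction, which annihilates~$D$ on~$G$ without undoing the first. Since this uses that the~$\delta_g$ belong to the algebra, a non-unital~$A$ requires a further step, in which one adjoins an identity and invokes the permanence of amenability for ideals with a bounded approximate identity. The statement of Theorem~\ref{thm:main} below is thus essentially due to Phillips, and what we offer is its proof.

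That proof consists in writing down a virtual diagonal. If~$M$ is a virtual diagonal for~$A$ and~$m$ is a left invariant mean on~$G$, then
\begin{equation}\label{eq:idea}
\int_G\int \delta_gx\otimes y\delta_{g^{-1}}\dd M(x,y)\dd m(g)
\end{equation}
is a virtual diagonal for $\lone$. Each of the two defining identities is checked on a monomial $a\delta_s$ in one displayed computation. No cocycle, unitary group, unitisation, or permanence theorem is involved, and nothing is approximated. The only general result that we use is Johnson's equivalence of amenability with the existence of a virtual diagonal. It makes no reference to groups, and we recall its short proof.

The order of the factors in \eqref{eq:idea} is what makes the verification short. With $x\delta_g\otimes\delta_{g^{-1}}y$ in the integrand one would first have to make~$M$ invariant under~$\alpha$. With the group elements on the outside, an element~$a$ of~$A$ passes~$\delta_g$ as $\alpha_{g^{-1}}(a)$, crosses~$M$, and is turned back into~$a$ by~$\delta_{g^{-1}}$. Hence any~$M$ will do.

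The formula has familiar relatives. For $A=\mathbb C$ it is the classical virtual diagonal of $\ell^1(G)$, and for the trivial action it is the usual product of two diagonals. The closest one that we know of is due to Fu \cite[Theorem~3.4 and Proposition~3.6]{Fu}, who obtains the nuclearity of the \Cstar-crossed product by nesting an approximate diagonal for~$A$ inside a F{\o}lner average in the same order. That argument uses an approximately invariant approximate identity and estimates in the Haagerup tensor norm, and it does not concern $\lone$.

Section~\ref{sec:prelim} fixes the notation and recalls Johnson's criterion.

Section~\ref{sec:main} contains the proof. There we also recover the more general \cite[Theorem~4.2]{JEP2}, which is phrased in terms of functions on~$U$.

Section~\ref{sec:converses}, which is not needed for the above, proves the converse. This answers the question in \cite[Section~5]{JEP2} whether~$G$ must be amenable when $\lone$ is.

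\section{Preliminaries}\label{sec:prelim}

A complex Banach algebra~$A$ is \emph{amenable} if, for every Banach $A$-bimodule~$E$, each bounded derivation $D\colon A\to E^\ast$ has the form $Da=a\cdot\xi-\xi\cdot a$ for some $\xi\in E^\ast$. A unital \Cstar-algebra is \emph{strongly amenable} if such a~$\xi$ can always be found in the weak$^\ast$-closed convex hull of the elements $-Du\cdot u^{-1}$ with~$u$ unitary. In the non-unital case this is required of the unitisation. Strong amenability implies amenability in both cases, since a derivation extends to the unitisation on letting~$1$ act as the identity and putting $D1=0$.

Let $\Bil(A)$ be the Banach space of bounded bilinear forms on~$A$. It is a Banach $A$-bimodule under
\[
(V\cdot a)(x,y)=V(ax,y),\qquad (a\cdot V)(x,y)=V(x,ya).
\]
Following Effros \cite{Eff}, we write $\int V(x,y)\dd M$ for the value of $M\in\Bil(A)^\ast$ at~$V$. Likewise, $\int_G\varphi(g)\dd m$ is the value of $m\in\ell^\infty(G)^\ast$ at~$\varphi$, and~$m$ is \emph{left invariant} if $\int_G\varphi(sg)\dd m=\int_G\varphi(g)\dd m$ for all $\varphi\in\ell^\infty(G)$ and $s\in G$. The discrete group~$G$ is \emph{amenable} if there is a left invariant~$m$ with $m(\one_G)=\|m\|=1$. The integral signs are merely notation, and we shall never interchange two of them.

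\begin{definition}
A \emph{virtual diagonal} for~$A$ is an element~$M$ of $\Bil(A)^\ast=(A\widehat\otimes A)^{\ast\ast}$ such that
\begin{align}
\int V(ax,y)\dd M&=\int V(x,ya)\dd M,\tag{D1}\label{D1}\\
\int f(xya)\dd M&=f(a)\tag{D2}\label{D2}
\end{align}
for all $a\in A$, $V\in\Bil(A)$, and $f\in A^\ast$.
\end{definition}

\begin{theorem}[Johnson \cite{Joh}; see {\cite[Theorem~2.2.4]{Run}}]\label{thm:johnson}
A Banach algebra is amenable if and only if it has a virtual diagonal.
\end{theorem}

\begin{remark}
We recall the textbook proof, so that the results for \Cstar-algebras below can be checked from the definitions.

Let~$A$ be amenable, with bounded approximate identity $(e_i)$. Every \Cstar-algebra has one, as does every amenable Banach algebra \cite[Proposition~2.2.1]{Run}. Let $M_0$ be a weak$^\ast$ cluster point of the functionals $V\mapsto V(e_i,e_i)$, and let $F\subset\Bil(A)$ be the closure of the submodule of forms $f(xy)$ with $f\in A^\ast$. Then $M_0$ satisfies \eqref{D2}, and the derivation $a\mapsto a\cdot M_0-M_0\cdot a$ takes its values in $F^\perp=(\Bil(A)/F)^\ast$. It is therefore implemented by some $M_1\in F^\perp$, and $M_0-M_1$ is a virtual diagonal.

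Conversely, let~$M$ be a virtual diagonal and let $D\colon A\to E^\ast$ be a bounded derivation. Put $\xi=\int x\cdot Dy\dd M$, in the weak$^\ast$ sense. By \eqref{D1}, the derivation $D'a=Da-(a\cdot\xi-\xi\cdot a)$ equals $Da-\int xy\cdot Da\dd M$. Hence $c\cdot D'a=0$ for all $a,c\in A$, by \eqref{D1} and \eqref{D2}. For $\eta=\int D'(xy)\dd M$ we then have $a\cdot\eta=0$ and $\eta\cdot a=\int D'(xya)\dd M=D'a$. Thus $\xi-\eta$ implements~$D$.
\end{remark}

From now on,~$\alpha$ is an action of a discrete group~$G$ by isometric automorphisms of a Banach algebra~$A$. This includes all \Cstar-dynamical systems with discrete group. The Banach algebra $\lone$ consists of the sums $b=\sum_{g\in G}b_g\delta_g$ with $b_g\in A$ and $\|b\|=\sum_g\|b_g\|<\infty$, with product determined by
\begin{equation}\label{eq:product}
(x\delta_s)(y\delta_t)=x\alpha_s(y)\delta_{st}.
\end{equation}
Here $x\delta_g$ is the function with value~$x$ at~$g$ and~$0$ elsewhere, so~$A$ need not have an identity. We identify~$A$ with $A\delta_e$, and we abbreviate $\alpha_g(x)\delta_g$ to $\delta_gx$. Both $x\delta_g$ and $\delta_gx$ have norm~$\|x\|$.

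\section{Amenability of \texorpdfstring{$\lone$}{the crossed product}}\label{sec:main}

As in \cite{JEP2}, the invariant functional on $\ell^\infty(G)$ is not assumed to be positive.

\begin{theorem}\label{thm:main}
Suppose that~$A$ is an amenable Banach algebra, not necessarily unital, and that there is a left invariant $m\in\ell^\infty(G)^\ast$ with $m(\one_G)=1$. Then $B=\lone$ is amenable.
\end{theorem}

\begin{proof}
Take a virtual diagonal~$M$ for~$A$ and, for $V\in\Bil(B)$, put
\[
N(V)=\int_G\int V(\delta_gx,\,y\delta_{g^{-1}})\dd M\dd m.
\]
The inner integral is bounded by $\|M\|\|V\|$ for every~$g$, so $N\in\Bil(B)^\ast$. We claim that~$N$ is a virtual diagonal for~$B$. By linearity and continuity, it is enough to check \eqref{D1} and \eqref{D2} for an element $b=a\delta_s$. Write $a^g=\alpha_{g^{-1}}(a)$. By \eqref{eq:product},
\[
b(\delta_{s^{-1}g}x)=\delta_g(a^gx)\qquad\text{and}\qquad(y\delta_{g^{-1}})b=ya^g\delta_{g^{-1}s}.
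\]
Replacing~$g$ by $s^{-1}g$, and then applying \eqref{D1} for~$M$ with~$g$ fixed, we get
\begin{align*}
\int_G\int V\bigl(b(\delta_gx),\,y\delta_{g^{-1}}\bigr)\dd M\dd m
&=\int_G\int V\bigl(\delta_g(a^gx),\,y\delta_{g^{-1}s}\bigr)\dd M\dd m\\
&=\int_G\int V\bigl(\delta_gx,\,ya^g\delta_{g^{-1}s}\bigr)\dd M\dd m\\
&=\int_G\int V\bigl(\delta_gx,\,(y\delta_{g^{-1}})b\bigr)\dd M\dd m.
\end{align*}
This is \eqref{D1} for~$N$. For $f\in B^\ast$ and fixed~$g$, \eqref{D2} for~$M$ gives
\[
\int f\bigl((\delta_gx)(y\delta_{g^{-1}})b\bigr)\dd M=\int f\bigl(\alpha_g(xya^g)\delta_s\bigr)\dd M=f\bigl(\alpha_g(a^g)\delta_s\bigr)=f(b).
\]
Applying~$m$ to this constant function of~$g$ gives \eqref{D2} for~$N$.
\end{proof}

The two theorems of \cite{JEP2} are special cases. Part~(1) below is \cite[Theorem~4.3]{JEP2}, and part~(2) is \cite[Theorem~4.2]{JEP2}.

\begin{corollary}\label{cor:JEP}
Let $(A,G,\alpha)$ be a \Cstar-dynamical system with~$G$ discrete, and suppose that there is a left invariant $m\in\ell^\infty(G)^\ast$ with $m(\one_G)=1$. Then $B=\lone$ is amenable in each of the following cases.
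\begin{enumerate}
\item The algebra~$A$ is strongly amenable, and not necessarily unital.
\item The algebra~$A$ is unital with unitary group~$U$, and there is a left invariant $\mu\in\Phi^\ast$ with $\mu(\one_U)=1$. Here $\Phi\subset\ell^\infty(U)$ is the span of~$\one_U$ and all functions $u\mapsto\langle z,Du\cdot u^{-1}\rangle$, where~$E$ is a Banach $B$-bimodule, $z\in E$, and $D\colon B\to E^\ast$ is a bounded derivation.
\end{enumerate}
\end{corollary}

\begin{proof}
We need only know that~$A$ is amenable. In case~(1) this was noted in Section~\ref{sec:prelim}.

In case~(2), take $E=\Bil(B)$ and $Db=b\cdot\varepsilon-\varepsilon\cdot b$, where $\varepsilon\in E^\ast$ is evaluation at $(1,1)$. Given $V\in\Bil(A)$, define $z\in E$ by $z(p,q)=V(p_e,q_e)$. Then $\langle z,Du\cdot u^{-1}\rangle=V(u,u^{-1})-V(1,1)$, so $u\mapsto V(u,u^{-1})$ belongs to~$\Phi$. The bounded functional $V\mapsto\int_UV(u,u^{-1})\dd\mu$ satisfies \eqref{D2} because $\mu(\one_U)=1$. By left invariance it satisfies \eqref{D1} for $a\in U$, and hence for all $a\in A$. It is therefore a virtual diagonal for~$A$.
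\end{proof}

\section{Converses}\label{sec:converses}

Virtual diagonals also show that both hypotheses of Theorem~\ref{thm:main} are necessary. Some cases of this are known. For \Cstar-algebras, the amenability of~$A$ is deduced in \cite[Proposition~5.1]{JEP2} by way of the reduced crossed product. For the trivial action, both conclusions follow from the theorem of Ghahramani and Loy \cite{GL} on amenable tensor products, together with the classical case $A=\mathbb C$ (see \cite[Theorem~2.1.8]{Run}). Our argument for~$G$ is modelled on that classical case, where one passes from a non-zero invariant functional to its total variation.

\begin{theorem}\label{thm:converse}
If $A\neq0$ and $B=\lone$ is amenable, then~$A$ and~$G$ are amenable.
\end{theorem}

\begin{proof}
Let~$N$ be a virtual diagonal for~$B$. We begin with~$A$. For $V\in\Bil(A)$ and $p,q\in B$, put
\[
\widetilde V(p,q)=\sum_{g\in G}V\bigl(p_g,\alpha_g(q_{g^{-1}})\bigr).
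\]
Since $(ap)_g=ap_g$ and $\alpha_g((qa)_{g^{-1}})=\alpha_g(q_{g^{-1}})a$, the map $V\mapsto\widetilde V$ is a contractive $A$-bimodule map from $\Bil(A)$ to $\Bil(B)$. It sends the form $f(xya)$ to the form $f((pqa)_e)$. Hence $V\mapsto N(\widetilde V)$ inherits \eqref{D1} and \eqref{D2} from~$N$, and~$A$ is amenable.

We turn to~$G$. For $s\in G$, the maps
\[
p\mapsto\delta_sp=\sum_g\alpha_s(p_g)\delta_{sg}\qquad\text{and}\qquad q\mapsto q\delta_s=\sum_gq_g\delta_{gs}
\]
are surjective isometries of~$B$. For $S\subset G$, write $\one_Sp=\sum_{g\in S}p_g\delta_g$. Define operators on $\Bil(B)$ by
\[
(T_sV)(p,q)=V(\delta_sp,q\delta_{s^{-1}}),\qquad(P_SV)(p,q)=V(\one_Sp,q).
\]
Then $T_s$ is an isometry with inverse $T_{s^{-1}}$, and $T_sP_{sS}=P_ST_s$. Let~$X$ be the span of the forms $V\cdot a$ with $V\in\Bil(B)$ and $a\in A$. It is invariant under all these operators, because
\[
P_S(V\cdot a)=(P_SV)\cdot a,\qquad T_s(V\cdot a)=(T_sV)\cdot\alpha_{s^{-1}}(a).
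\]
Using \eqref{D1} first for $a\delta_s$ and then for~$a$, we find
\[
N(T_s(V\cdot a))=\int V\bigl((a\delta_s)p,q\delta_{s^{-1}}\bigr)\dd N=\int V(p,qa)\dd N=N(V\cdot a).
\]
Thus $NT_s=N$ on~$X$. Moreover,~$N$ does not vanish on~$X$: for $a\in A$ and $f\in B^\ast$ it takes the value $f(a)$ at the form $f(apq)$, and $A\neq0$.

Let $\nu(S)$ be the norm of the restriction of $NP_S$ to~$X$. Then $0<\nu(G)<\infty$. On~$X$ we have $NP_{sS}=NT_sP_{sS}=NP_ST_s$, so $\nu(sS)=\nu(S)$.

Finally, let~$S$ and~$S'$ be disjoint. Since $P_{S\cup S'}=P_S+P_{S'}$, we have $\nu(S\cup S')\leq\nu(S)+\nu(S')$. If~$V$ and~$W$ are in the unit ball of~$X$, then so is $P_SV+P_{S'}W$, because $\|\one_Sp\|+\|\one_{S'}p\|\leq\|p\|$. This form is fixed by $P_{S\cup S'}$, so
\[
|N(P_SV)+N(P_{S'}W)|\leq\nu(S\cup S').
\]
Taking the supremum over~$V$ and~$W$ gives $\nu(S)+\nu(S')\leq\nu(S\cup S')$. Hence $\nu/\nu(G)$ is a left invariant finitely additive probability measure on the subsets of~$G$. Integration against it is a left invariant mean, so~$G$ is amenable.
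\end{proof}

\begin{remark}
For amenable~$G$ we may take $\|m\|=1$ in the proof of Theorem~\ref{thm:main}, and then $\|N\|\leq\|M\|$. The passage from~$B$ back to~$A$ in the proof of Theorem~\ref{thm:converse} does not increase norms either. The infimum of the norms of the virtual diagonals is therefore the same for~$A$ and for $\lone$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Eff}
E.~G. Effros, \emph{Amenability and virtual diagonals for von Neumann algebras}, J. Funct. Anal. \textbf{78} (1988), 137--153.

\bibitem{Fu}
Z.~Fu, \emph{An approximate-diagonal characterization of amenable actions on \Cstar-algebras}, preprint (2026), arXiv:2610.30821.

\bibitem{GL}
F.~Ghahramani and R.~J. Loy, \emph{Approximate amenability of tensor products of Banach algebras}, J. Math. Anal. Appl. \textbf{454} (2017), 746--758.

\bibitem{JEP1}
M.~de Jeu, R.~El Harti, and P.~R. Pinto, \emph{Amenable crossed product Banach algebras associated with a class of \Cstar-dynamical systems}, Integral Equations Operator Theory \textbf{87} (2017), 169--178.

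\bibitem{JEP2}
M.~de Jeu, R.~El Harti, and P.~R. Pinto, \emph{Amenable crossed product Banach algebras associated with a class of \Cstar-dynamical systems. II} (2017), arXiv:1705.02623.

\bibitem{Joh}
B.~E. Johnson, \emph{Approximate diagonals and cohomology of certain annihilator Banach algebras}, Amer. J. Math. \textbf{94} (1972), 685--698.

\bibitem{Pat}
A.~L.~T. Paterson, \emph{Invariant mean characterizations of amenable \Cstar-algebras}, Houston J. Math. \textbf{17} (1991), 551--565.

\bibitem{Phi}
N.~C. Phillips, \emph{Crossed products of $L^p$ operator algebras and the K-theory of Cuntz algebras on $L^p$ spaces}, preprint (2013), arXiv:1309.6406.

\bibitem{Ros}
J.~Rosenberg, \emph{Amenability of crossed products of \Cstar-algebras}, Comm. Math. Phys. \textbf{57} (1977), 187--191.

\bibitem{Run}
V.~Runde, \emph{Lectures on amenability}, Lecture Notes in Mathematics, vol.~1774, Springer, Berlin, 2002.

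\end{thebibliography}

\end{document}
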